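\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Boundary Behavior of Aggregation Equilibria]
{Boundary Behavior of Equilibria for the Aggregation Equation
with Weaker than Newtonian Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo and Huang conjectured that equilibria of the aggregation equation with
repulsion $-|x|^b/b$ generically behave like $\dist^{1-(b+d)/2}$ at the edge of
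their support, whatever the attraction. For $2-d<b<4-d$ this is a question about
an obstacle problem of order between two and four, which has no comparison
principle. In this whole range, and with no assumption of symmetry or flatness,
we prove that the density blows up at least at the conjectured rate near every
nondegenerate boundary point. On an open and dense subset of these points the
boundary is of class $C^{1,\beta}$ and the rate is exact. The main tool is a
sharp minimum principle for a nonlinear function of the first derivatives of the
extended potential.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Swarms and self-assembled clusters are commonly modeled by particles that repel
at short range and attract at long range through a pair potential $K$. For many
particles, the first order dynamics is described by the aggregation equation
\begin{equation}\label{eq:agg}
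 \rho_t=\nabla\cdot(\rho\nabla K*\rho).
\end{equation}
Its stable steady states are sought among the minimizers of
$\int (K*\rho)\,d\rho$. For a global minimizer, $K*\rho$ equals a constant $E$
$\rho$-a.e.\ and is at least $E$ almost everywhere. Local minimizers in the
$\infty$-Wasserstein distance satisfy the same conditions near each point of
their support \cite{BCLR,CDM}. We study kernels on $\R^d$ of the form
\[
 K=g+K_0,\qquad g(x)=-\frac{|x|^b}{b},
\]
where $K_0$ is smoother than $g$ at the origin, and $g=-\log|x|$ if $b=0$.

Carrillo and Huang \cite{CH} constructed explicit equilibria on balls when $K_0$
is an even power. All of them behave like $\dist^{1-(b+d)/2}$ at the boundary.
They conjectured that this law, which involves the repulsion alone, is generic
for general potentials. Their solutions with quadratic attraction were later
shown to be global minimizers \cite{CS,FM}, and further explicit radial
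equilibria have been found \cite{Shu,BFMS}.

For general potentials the natural framework is due to Carrillo, Delgadino and
Mellet \cite{CDM}. Put
\[
 s=\frac{b+d}{2}.
\]
Then $g$ is a multiple of the fundamental solution of $\Ls$, and $K*\rho-E$
solves an obstacle problem for this operator. If the repulsion is Newtonian or
stronger, then $s\le1$, and the boundary law at regular points belongs to the
theory of Caffarelli \cite{Caf} and Caffarelli, Salsa and Silvestre \cite{CSS};
see also \cite{BFR}. For $s\ge2$ the conjectured profile is not integrable.
There remains the range $1<s<2$, in which the density should be infinite at the
boundary. It contains the Morse potential in the plane. Here the comparison
principle fails, and no monotonicity formula is available. Danielli, Haj Ali and
Petrosyan \cite{DHP} proved that the solution is $C^{1,1}$, following the work of
Frehse \cite{Fre} and Caffarelli and Friedman \cite{CF} on $s=2$. For $s=2$,
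Aleksanyan \cite{Ale} proved regularity of the free boundary when the solution is
almost one-dimensional and its positivity set is non-tangentially accessible. We
know of no earlier paper that obtains the boundary law for $1<s<2$ and general
potentials.

In this paper we treat this whole range. Let $d\ge2$ and $2-d<b<4-d$. Let $\rho$
be a finite nonnegative measure with compact support, and suppose that in an open
set $\Op$
\begin{equation}\label{eq:EL}
 u:=g*\rho+Q\ge0\quad\text{a.e.},\qquad u=0\quad\rho\text{-a.e.},\qquad
 Q\in C^{2s+\epsilon}_{loc}(\Op)\ \text{ for some }\epsilon>0.
\end{equation}
For the interaction energy $Q=K_0*\rho-E$, and an external field may be added.
Write $\Sigma=\Op\cap\supp\rho$ and let $D$ be the interior of $\Sigma$.
Boundaries are taken relative to $\Op$.

We call $x_0\in\partial\Sigma$ \emph{regular} if, near $x_0$ and for some
$\beta>0$, the set $\Sigma$ is the closure of a $C^{1,\beta}$ domain, $\rho$ has
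no mass on $\partial\Sigma$, and
\begin{equation}\label{eq:law}
 \rho(x)=a(z)\,|x-z|^{1-\frac{b+d}{2}}\big(1+O(|x-z|^\beta)\big),\qquad x\in D.
\end{equation}
Here $z$ is a nearest boundary point to $x$, and $a$ is positive and H\"older
continuous. Some points must be set aside, because every smooth density satisfies
\eqref{eq:EL} for a suitable $Q$. We call $x_0\in\partial\Sigma$
\emph{degenerate} if the density vanishes there and the potential is very flat,
in the sense that both
\[
 \rho(B_r(x_0))=o(r^d)\qquad\text{and}\qquad
 \int_{B_r(x_0)}\frac{u(y)}{|y-x_0|^{d+2s}}\,dy<\infty\quad\text{for small }r.
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:EL}. The absolutely continuous part of $\rho$ in $\Op$ is its
restriction to $D$, where the density is continuous. The set $\Gamma$ of
nondegenerate points of $\partial D$ is open in $\partial D$, and the following
statements hold.
\begin{enumerate}
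\item[(a)] Every point of $\Gamma$ has a neighborhood in which, for some $c>0$,
\[
 \rho(x)\ge c\,\dist(x,\partial D)^{1-\frac{b+d}{2}},\qquad x\in D.
\]
\item[(b)] Every point of $\Gamma$ that lies on the boundary of a ball contained
in $D$ is regular. The regular points form an open and dense subset of $\Gamma$.
\item[(c)] At every nondegenerate $x_0\in\partial\Sigma$ we have
$\sup_{B_r(x_0)}u\ge c\,r^{s+1}$ for some $c>0$ and all small $r$. If also
$u(x)=O(|x-x_0|^{s+1})$, then $x_0$ is regular.
\item[(d)] If $\Op=\R^d$, $Q$ grows at most quadratically, $\Ls Q\le0$ and
$u\not\equiv0$, then there are no degenerate points.
\end{enumerate}
\end{thm}

In particular, if $\Gamma\ne\emptyset$ then $\rho\notin L^p$ for
$p\ge2/(b+d-2)$. The $L^p$ norm of any solution of \eqref{eq:agg} that converges
weakly to $\rho$ then tends to infinity, as predicted in \cite{CH}. The theorem
does not classify the irregular points of $\Gamma$, and it does not describe the
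singular part of $\rho$. For some potentials with $b>3-d$ the minimizer lives on
a sphere \cite{FM}, so that $D$ is empty.

\begin{rem}
The smoothness of $Q$ is automatic if $K_0$ is smooth. When
$\supp\rho\subset\Op$, it also holds if $|D^jK_0(x)|\le C(1+|x|^{a-j})$ on
bounded sets for $j\le4$, with some $a>2b+d-2$. Indeed $\Delta K*\rho$ is upper
semicontinuous, so it is nonnegative at the minimum points of $K*\rho$, as in
\cite{BCLR}. This gives $\rho(B_r)\le Cr^{2-b}$, and hence $Q\in C^\gamma$ for
all $\gamma<\min(4,2+a-b)$. The planar Morse potential has $b=1$ and $a=3$, and
\eqref{eq:law} is then the inverse square root law discussed in \cite{CH}.
\end{rem}

The model solution is $u=(x_d)_+^{s+1}$, for which $u^{2/(s+1)}$ solves the
classical obstacle problem. The heart of the proof is that one half of this fact
is always true: near a nondegenerate point,
\begin{equation}\label{eq:key}
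 \Delta\big(u^{2/(s+1)}\big)\ge c>0\qquad\text{in }\{u>0\}.
\end{equation}
We prove this by extending the left hand side to a supersolution of a second
order equation in one more variable. The method of auxiliary functions is
classical. Our use of it is in the spirit of Li and Yau \cite{LY}, and of the
pointwise inequality for fourth order equations in \cite{FWX}.

Section~\ref{sec:prem} contains the basic estimates for the obstacle problem.
Section~\ref{sec:id} gives two differential identities for the extension, from
which \eqref{eq:key} is deduced in Section~\ref{sec:low}. The case of equality
leads to the regularity of the boundary in Section~\ref{sec:reg}. Open problems
are discussed in Section~\ref{sec:end}, and two linear lemmas are proved in the
appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The obstacle problem and its rescalings}\label{sec:prem}

Throughout, $1<s<2$ is fixed and
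\[
 \sigma=s-1,\qquad\kappa=s+1,\qquad
 \|w\|_\circ=\int_{\R^d}\frac{|w(y)|}{(1+|y|)^{d+2s}}\,dy.
\]
Applying $-\Delta$ to the usual formula for $(-\Delta)^\sigma$, we see that
\begin{equation}\label{eq:ker}
 \Ls w(x)=c_s\int\frac{w(y)}{|x-y|^{d+2s}}\,dy,\qquad c_s>0,
\end{equation}
whenever $w$ vanishes near $x$. The sign is opposite to the one for $s<1$.

\subsection{Local estimates}
Suppose that $u\ge0$ in $\R^d$, that $\|u\|_\circ<\infty$, and that
\begin{equation}\label{eq:obs}
 \Ls u=\mu+f\quad\text{in }B_2,\qquad\mu\ge0,\quad f\in L^\infty.
\end{equation}
Let $I=(-\Delta)^{-\sigma}$, and fix a cutoff $\zeta\in C_c^\infty(B_2)$ equal
to one on $B_{7/4}$. For $\varphi\in C_c^\infty(B_{3/2})$ write
$-\Delta\varphi=\Ls(\zeta I\varphi)+\Ls((1-\zeta)I\varphi)$. The last term is
obtained from $\varphi$ through a smooth kernel which decays like
$|y|^{-d-2s}$. Pairing with $u$ gives
\begin{equation}\label{eq:kh}
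 \Delta u=k-h\quad\text{in }B_{3/2},\qquad h=I(\zeta\mu),
\end{equation}
where $k$ is continuous and
$\sup|k|+\int\zeta\,d\mu\le C(\|u\|_\circ+\|f\|_\infty)$. Thus $\Delta u$ is
locally bounded above, and the limit of the ball averages of $u$ is a lower
semicontinuous representative. If it vanishes $\mu$-a.e., we call $u$ a
\emph{solution} in $B_2$, and write $\Sigma=\supp\mu$. Solutions in other balls
are defined in the same way.

Multiplying a solution by a cutoff $0\le\chi\le1$, equal to one near the closed
ball, gives another solution with the same $\mu$. By \eqref{eq:ker}, this only
decreases $f$. We set $|\nabla u|^2/u=0$ where $u=0$. The next lemma follows the
potential theoretic argument of \cite{CF,DHP}.

\begin{lem}\label{lem:basic}
Let $u$ be a solution in $B_2$ with $\|u\|_\circ+\|f\|_\infty\le1$. Then in $B_1$
\[
 u+|\Delta u|+|\nabla u|^2/u\le C,\qquad\|u\|_{C^{1,1/2}}\le C.
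\]
At every $z\in\Sigma\cap B_1$ we have $u(z)=0$ and
$\liminf_{x\to z}\Delta u(x)\ge0$.
\end{lem}

\begin{proof}
By lower semicontinuity, $u$ vanishes on $\Sigma$. Its averages around
$z\in\Sigma$ are therefore at least $u(z)$. Since $k-h$ is upper semicontinuous,
this forces $h\le k$ on $\Sigma\cap B_{3/2}$. We use the Maria--Frostman
principle \cite[Theorem 1.10]{Lan}: if $\nu\ge0$ and $I\nu\le M$ on $\supp\nu$,
then $I\nu\le M$ everywhere. Applied to the restriction of $\mu$ to
$\overline B_{4/3}$, it gives $|\Delta u|\le C$ in $B_{5/4}$. The other bounds
follow from interior estimates. For $|\nabla u(x)|^2\le Cu(x)$ one uses Harnack's
inequality in a ball of radius $c\sqrt{u(x)}$.

Fix $z\in\Sigma\cap B_1$, and let $h_r$ be the potential of the restriction of
$\mu$ to $\overline B_r(z)$. Given $\epsilon>0$, choose a small $R$ with
$h_R(z)<\epsilon$. Since $k-(h-h_R)$ is continuous at $z$, for small $r$ we have
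\[
 h_r\le h_R\le k-(h-h_R)\le k(z)-h(z)+2\epsilon
 \qquad\text{on }\Sigma\cap\overline B_r(z).
\]
The same bound for $h_r$ then holds everywhere. As $h-h_r$ is continuous at $z$,
we get $\limsup_{x\to z}h(x)\le k(z)+2\epsilon$.
\end{proof}

The following Caccioppoli inequality is proved in Appendix~\ref{sec:cac}.

\begin{lem}\label{lem:cac}
Let $w\in H^s_{loc}(B_2)\cap L^2(B_2)$ with $\|w\|_\circ<\infty$, let $\nu\ge0$
be a measure, and let $\Lambda\ge0$. Suppose that
\[
 \langle\Ls w,\eta^2w\rangle+\int\eta^2d\nu\le\Lambda\int\eta^2|w|
 \qquad\text{for all }\eta\in C_c^\infty(B_2).
\]
Then $\|w\|_{H^s(B_1)}^2+\nu(B_1)\le
C\big(\|w\|_{L^2(B_2)}+\|w\|_\circ+\Lambda\big)^2$.
\end{lem}

\begin{lem}\label{lem:fill}
Let $u$ be a solution in $B_r$ with $f\le-\lambda\le0$. If $0$ is not an interior
point of $\Sigma$, then
\begin{equation}\label{eq:fill}
 \sup_{B_r}u\ge c\,r^{2s}\Big(\lambda+\int_{|y|>3r}\frac{u(y)}{|y|^{d+2s}}\,dy\Big).
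\end{equation}
\end{lem}

\begin{proof}
Cut $u$ off between the radii $2r$ and $3r$, use \eqref{eq:ker}, and rescale. It
then suffices to show that a solution in $B_2$ with $f\le-1$ and small
$\sup_{B_2}u$ has $B_1\subset\Sigma$.

Fix $z\in B_1$. For $j\ge1$ let $w_j(x)=4^{2sj}u(z+4^{-j}x)$ and
$a_j=\|w_j\|_{L^2(B_4)}$. After a cutoff between the radii $3$ and $4$, $w_j$ is
still a solution in $B_2$ with $f\le-1$. Lemma~\ref{lem:cac} with $\nu=w_j\,dx$
and $\Lambda=0$ gives $\|w_j\|^2_{H^1(B_1)}+\|w_j\|_{L^1(B_1)}\le Ca_j^2$. By
Nash's inequality,
\[
 a_{j+1}=C\|w_j\|_{L^2(B_1)}
 \le C\|w_j\|_{H^1(B_1)}^{\frac d{d+2}}\|w_j\|_{L^1(B_1)}^{\frac2{d+2}}
 \le Ca_j^{1+\frac2{d+2}}.
\]
If $a_1$ is small, then $a_j\to0$ and $u(z)=0$. So $u=0$ in $B_1$, and
\eqref{eq:ker} gives $\mu\ge1$ there.
\end{proof}

\subsection{Nondegenerate points}\label{sec:nondeg}
Return to \eqref{eq:EL}. We have $\Ls g=\gamma\delta_0$ with $\gamma>0$. If
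$\chi\in C_c^\infty(\Op)$ is a cutoff equal to one near $x_0$, then $\chi u$ is a
solution near $x_0$, with $\mu=\gamma\rho$ and a H\"older continuous $f$. By
\eqref{eq:ker}, $\rho$ has a continuous density in $D$. For
$x_0\in\partial\Sigma$ put
\[
 m(x_0)=c_s\int\frac{\chi(y)u(y)}{|y-x_0|^{d+2s}}\,dy-f(x_0)\in(-\infty,\infty].
\]
If $m(x_0)$ is finite, test the equation with $r^{-d}\varphi((x-x_0)/r)$.
Dominated convergence shows that $\mu(B_r(x_0))/|B_r|\to m(x_0)$. Hence $m\ge0$,
and $x_0$ is degenerate exactly when $m(x_0)=0$. Under the hypotheses of (d) we
may take $\chi=1$ and $f=\Ls Q$, so $m>0$. This proves (d).

As the support of $\chi$ shrinks to $x_0$, the value $f(x_0)$ tends to $-m(x_0)$.
So near a nondegenerate point we may assume $f<0$. In particular, nondegeneracy
is an open condition. Translating and renaming $\chi u$, we arrive at the
following \emph{standing assumptions}:
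\begin{equation}\label{eq:stand}
\begin{gathered}
 u\ge0\text{ has compact support},\qquad\Delta u\in L^\infty(\R^d),\qquad
 0\in\partial\Sigma,\\
 u\text{ is a solution in }B_{r_0},\text{ with }f\text{ H\"older continuous and }
 f\le-\lambda<0.
\end{gathered}
\end{equation}
Under these assumptions, constants may depend on $u$. Define
\[
 N(r)=\lambda+\int\frac{u(y)}{(r+|y|)^{d+2s}}\,dy,\qquad
 u_r(x)=\frac{u(rx)}{r^{2s}N(r)},\qquad e_r=\frac{|\nabla u_r|^2}{u_r}.
\]

\begin{lem}\label{lem:resc}
There is $\delta\in(0,\sigma)$ such that, for all small $r$ and all $x\in\R^d$,
\begin{equation}\label{eq:growth}
 u_r(x)\le C(1+|x|)^{2s-\delta},\qquad
 |\Delta u_r(x)|+e_r(x)\le C(1+|x|)^{2\sigma-\delta}.
\end{equation}
Moreover $N(r)\ge cr^{-\delta}$, $\int_{B_3}u_r\ge c$ and $\int_{B_3}e_r\ge c$.
\end{lem}

\begin{proof}
We have $\lambda/N(r)+\|u_r\|_\circ=1$, so Lemma~\ref{lem:basic} applies to $u_r$
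uniformly for $r\le r_0/2$. By \eqref{eq:fill},
$1\le\int_{B_3}u_r+C\sup_{B_1}u_r$. With the Lipschitz bound, this gives
$\int_{B_3}u_r\ge c$. Therefore
\[
 -\frac{rN'(r)}{N(r)}=(d+2s)\int\frac{u_r(y)}{(1+|y|)^{d+2s+1}}\,dy\ge\delta>0.
\]
It follows that $N(Rr)\le R^{-\delta}N(r)$ for $1\le R\le r_0/(2r)$. Applying
Lemma~\ref{lem:basic} to $u_{Rr}$ gives \eqref{eq:growth} for $|x|<r_0/(2r)$. For
larger $|x|$ use $N(r)\ge cr^{-\delta}$ and the boundedness of $u$, $\Delta u$
and $|\nabla u|^2/u$.

Finally, the $u_r$ are precompact in $C^1(\overline B_3)$. Their limits vanish at
$0$ but not identically, so $\int_{B_3}e_r\ge c$.
\end{proof}

By the lemma, $|B_{3r}\cap\{u>0\}|\ge cr^d$. Thus a nondegenerate boundary point
is never a Lebesgue density point of $\Sigma$, and such points form a null set.
At degenerate points $\rho$ has density zero. This proves the assertions of
Theorem~\ref{thm:main} that precede (a).

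%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The extension and two differential identities}\label{sec:id}

\subsection{The extension}
We use the extension of Caffarelli and Silvestre \cite{CSi}, in the higher order
form of \cite{CG}, with $t$ equal to half the square of the usual extra variable.
For $a>0$ and $t>0$ let
\[
 \Pi_aw(x,t)=C_a\int\frac{t^a\,w(y)\,dy}{(|x-y|^2+2t)^{d/2+a}}
 =\frac1{\Gamma(a)}\int_0^\infty e^{-\tau}\tau^{a-1}
 \big(e^{\frac{t}{2\tau}\Delta}w\big)(x)\,d\tau,
\]
so that $\Pi_a1=1$. The second expression, as in \cite{ST}, gives
\[
 (a-t\partial_t)\Pi_aw=a\,\Pi_{a+1}w,\qquad
 2a\,\partial_t\Pi_{a+1}w=\Pi_a\Delta w.
\]
The symbols $\nabla$ and $\Delta$ always refer to $x$. Put
\[
 U=\Pi_su,\qquad V=U_t=\frac1{2\sigma}\Pi_\sigma\Delta u,\qquad p=\nabla U,\qquad
 Y=sU-tV=s\,\Pi_\kappa u>0.
\]
Then $2Y_t=\Pi_s\Delta u$, and
\begin{equation}\label{eq:first}
 \nabla V=p_t,\qquad\nabla Y=sp-tp_t,\qquad Y_t=\sigma V-tV_t.
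\end{equation}
With $L=\Delta+2t\partial_t^2+2(1-\sigma)\partial_t$, we also have
\begin{equation}\label{eq:second}
 LV=0,\qquad LU=2V,\qquad Lp=2p_t,\qquad LY=4Y_t.
\end{equation}
These relations persist when a positive constant is added to $u$.

Under \eqref{eq:stand}, the functions $U$, $p$ and $Y$ are continuous up to
$t=0$, with values $u$, $\nabla u$ and $su$. The functions $V$ and $Y_t$ are
bounded. For $x\in B_{r_0}$ there are two cases. If $x\in\Sigma$, then by
Lemma~\ref{lem:basic}
\begin{equation}\label{eq:bc1}
 p(x,0)=0,\qquad\liminf_{(y,t)\to(x,0)}V(y,t)\ge0.
\end{equation}
If $x\notin\Sigma$, then $u$ is $C^{2s+\epsilon}$ near $x$ and $V$ is continuous
at $(x,0)$. Since $-(-\Delta)^\sigma\Delta u(x)=f(x)$, we have, with $c>0$,
\begin{equation}\label{eq:bc2}
 V(x,t)=V(x,0)+cf(x)t^\sigma+o(t^\sigma),\qquad
 (U,p,Y)(x,t)=(U,p,Y)(x,0)+o(t^\sigma).
\end{equation}

\subsection{The identities}
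Our auxiliary functions are
\[
 P_\alpha=V-\alpha\frac{|p|^2}{Y}=V-ZY,\qquad\text{where}\quad
 \xi=\frac pY,\quad Z=\alpha|\xi|^2.
\]
We write $P_\alpha[w]$ when they are formed from another function $w$ in place of
$u$. They are supersolutions for operators of the form
\begin{equation}\label{eq:B}
 \B=L+2\vv\cdot\nabla+4q\,(t\partial_t-\sigma).
\end{equation}
Below, $(\nabla\xi)_{ij}=\partial_i\xi_j$.

\begin{prop}\label{prop:id}
{\rm(i)} Let $0\le\alpha\le\frac12$, $\vv=2\alpha\xi/(1+tZ)$ and $q=Z/(1+tZ)$.
Then $|\vv|^2\le2q$, and
\begin{equation}\label{eq:id1}
 -\frac{\B P_\alpha}{Y}=2\alpha|\nabla\xi+\vv\otimes\xi|^2
 +4\alpha t|\xi_t+q\xi|^2+4(1-2\alpha)q^2.
\end{equation}
{\rm(ii)} Let $\alpha=s/(2\kappa)$, $\vv=\nabla Y/(\kappa Y)$ and
$q=Y_t/(\kappa Y)$. Then $\B(Y^{\sigma/\kappa})=0$, and
\begin{equation}\label{eq:id2}
\begin{split}
 -\frac{\B P_\alpha}{Y}={}&\frac s\kappa|\nabla\xi+\vv\otimes\xi|^2
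 +2t|\xi_t+q\xi|^2\\
 &+\frac1\kappa(2\kappa q-s\,\vv\cdot\xi)^2
 +\frac{s^2}{\kappa}\big(|\vv|^2|\xi|^2-(\vv\cdot\xi)^2\big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Write $P=P_\alpha$. The chain rule gives
\[
 L(|p|^2/Y)=2\xi\cdot Lp-|\xi|^2LY+2Y\big(|\nabla\xi|^2+2t|\xi_t|^2\big).
\]
By \eqref{eq:second} and $p_t=Y\xi_t+Y_t\xi$,
\begin{equation}\label{eq:LP}
 -LP/Y=4\alpha\,\xi\cdot\xi_t+2\alpha|\nabla\xi|^2+4\alpha t|\xi_t|^2.
\end{equation}
By \eqref{eq:first},
\begin{equation}\label{eq:DP}
\begin{split}
 \nabla P&=p_t-Y\nabla Z-Z\nabla Y,\\
 tP_t-\sigma P&=-(1+tZ)Y_t-tYZ_t+\sigma ZY.
\end{split}
\end{equation}

(i) Insert $\nabla Y=sp-tp_t$ in \eqref{eq:DP}. In the next combination the terms
containing $Y_t$ cancel:
\[
 \xi\cdot\nabla P+|\xi|^2(tP_t-\sigma P)
 =Y\big[(1-tZ)\,\xi\cdot\xi_t-\xi\cdot\nabla Z-Z|\xi|^2\big].
\]
Multiplied by $4\alpha/(1+tZ)$, the left hand side is $\B P-LP$. Thus
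\[
 -\B P/Y=2\alpha|\nabla\xi|^2+4\alpha(\vv\otimes\xi):\nabla\xi
 +4\alpha t|\xi_t|^2+8\alpha tq\,\xi\cdot\xi_t+4Zq.
\]
Complete the two squares, and use $|\vv||\xi|=2q$ and $Z(1-tq)=q$. This gives
\eqref{eq:id1}. Also $|\vv|^2=4\alpha q/(1+tZ)\le2q$.

(ii) Now $2\alpha=s/\kappa$, $\nabla Y=\kappa Y\vv$ and $Y_t=\kappa Yq$.
Equations \eqref{eq:LP} and \eqref{eq:DP} give
\begin{align*}
 -\B P/Y={}&\frac s\kappa|\nabla\xi|^2+\frac{2s}\kappa(\vv\otimes\xi):\nabla\xi
 +s|\vv|^2|\xi|^2-2\vv\cdot\xi_t-2\kappa q\,\vv\cdot\xi+4\kappa q^2\\
 &+t\Big(\frac{2s}\kappa|\xi_t|^2+\frac{4s}\kappa q\,\xi\cdot\xi_t
 +2sq^2|\xi|^2\Big)+\frac2\kappa\,s\xi\cdot(\xi_t-\sigma q\xi).
\end{align*}
The second relation in \eqref{eq:first} reads
$s\xi=\kappa\vv+t(\xi_t+\kappa q\xi)$. So the last term equals
\[
 2\vv\cdot\xi_t-2\sigma q\,\vv\cdot\xi
 +t\Big(\frac2\kappa|\xi_t|^2+\frac4\kappa q\,\xi\cdot\xi_t-2\sigma q^2|\xi|^2\Big).
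\]
The terms with a factor $t$ add up to $2t|\xi_t+q\xi|^2$. The others add up to
\[
 \frac s\kappa|\nabla\xi+\vv\otimes\xi|^2+\frac{s^2}\kappa|\vv|^2|\xi|^2
 -4sq\,\vv\cdot\xi+4\kappa q^2,
\]
which proves \eqref{eq:id2}. Finally, $\sigma-\kappa=-2$ and $LY=4Y_t$ give
\[
 L(Y^{\sigma/\kappa})=Y^{\sigma/\kappa}\big(4\sigma q-2\sigma|\vv|^2-4\sigma tq^2\big),
\]
and the other terms of $\B$ cancel this exactly.
\end{proof}

\subsection{A minimum principle in thin cylinders}
The coefficients of $\B$ are singular at $t=0$. However, the zero order term
controls the drift, and this allows a barrier argument of the type used in
\cite{CSS}. Let $\Cy=\overline B_2\times(0,1]$.

\begin{lem}\label{lem:bar}
For every $M>0$ there is $t_0=t_0(d,s,M)\in(0,1)$ with the following property.
Let $q\ge0$ and $|\vv|^2\le Mq$, and let $P$ be smooth with $\B P\le0$ in $\Cy$.
Suppose that for some $\eta>0$
\[
 P\ge-\eta\quad\text{in }\Cy,\qquad P\ge\eta\quad\text{on }\overline B_2\times\{t_0\}.
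\]
Suppose also that each $x\in\overline B_2$ satisfies one of two conditions:
\begin{enumerate}
\item[(A)] $\liminf_{(y,t)\to(x,0)}P(y,t)\ge0$;
\item[(B)] $P$ extends continuously to $(x,0)$, and
$(P(x,t)-P(x,0))/t\to-\infty$ as $t\to0$.
\end{enumerate}
Then $P\ge0$ in $B_1\times(0,t_0)$.
\end{lem}

\begin{proof}
Fix $z\in B_1$ and let $H=|x-z|^2-\Lambda t$. Then
\begin{align*}
 \B H&=2d-2(1-\sigma)\Lambda+4\vv\cdot(x-z)-4\sigma q|x-z|^2-4(1-\sigma)\Lambda qt\\
 &\le2d-2(1-\sigma)\Lambda+M/\sigma.
\end{align*}
Choose $\Lambda\ge1$ to make this negative, and let $t_0=1/(2\Lambda)$. The
function $P+2\eta H$ is nonnegative on the top and on the side of
$B_1(z)\times(0,t_0)$. Suppose that its infimum over this cylinder is negative.
It is not attained inside, since $\B(P+2\eta H)<0$ and $q\ge0$. A minimizing
sequence cannot tend to a point $(x,0)$ of type (A), since $H(x,0)\ge0$. Nor can
it tend to a point of type (B), since smaller values occur directly above such a
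point. Hence $P(z,t)\ge2\eta\Lambda t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sharp lower bound}\label{sec:low}

We assume \eqref{eq:stand}. By Lemma~\ref{lem:resc}, there is a sequence
$r_j\to0$ with $u_{r_j}\to u_\infty$ in $C^1_{loc}$, where $u_\infty\ge0$,
$u_\infty(0)=0$ and $u_\infty\not\equiv0$. By \eqref{eq:growth}, the extensions
converge smoothly on compact subsets of $\{t>0\}$. The square of the kernel of
$\Pi_s$ is a multiple of the product of the kernels of $\Pi_\sigma$ and
$\Pi_\kappa$. So the Cauchy--Schwarz inequality gives, for the extension of
$u_r$,
\begin{equation}\label{eq:CS}
 |p|^2/Y\le C\,\Pi_\sigma e_r\le C_R\qquad\text{for }|x|^2+t\le R^2,
\end{equation}
uniformly in $r$. The words ``near the origin'' mean for $t>0$ and small
$|x|^2+t$.

\subsection{The homogeneous inequality}

\begin{prop}\label{prop:hom}
For every $\alpha\in[0,\frac12)$ we have $P_\alpha\ge0$ near the origin, and
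$P_\alpha[u_\infty]>0$ in $\{t>0\}$.
\end{prop}

\begin{proof}
\emph{Step a) An approximate sign for $V$.} Fix $r_1<r_0$, and choose constants
with $C_1r_1^2\ge\sup|V|$ and $C_2^2>(2d+2)C_1$. For $\epsilon>0$ consider
\[
 F=V+C_2\sqrt{U+\epsilon}+C_1(|x|^2+t)\qquad\text{in }B_{r_1}\times(0,r_1^2).
\]
It is nonnegative on the top and on the side. Where $F<0$, \eqref{eq:second}
gives
\[
 LF\le\frac{C_2V}{\sqrt{U+\epsilon}}+(2d+2)C_1<0,
\]
so $F$ has no negative interior minimum. By \eqref{eq:bc1}, \eqref{eq:bc2} and
$f<0$, a negative infimum cannot be approached at $t=0$ either. Hence
$V\ge-C_2\sqrt U-C_1(|x|^2+t)$. After rescaling, the two error terms acquire the
factors $r^{2-s}N(r)^{-1/2}$ and $r^{2-2\sigma}N(r)^{-1}$. Thus
$P_0[u_r]\ge-o(1)$ as $r\to0$, uniformly on bounded sets.

\emph{Step b) Strict positivity in the limit.} Suppose that $\alpha<\frac12$ and
$P_\alpha[u_\infty]\ge0$. By \eqref{eq:id1} and the strong maximum principle,
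this function is either positive or identically zero. In the second case
\eqref{eq:id1} gives $q=0$, hence $Z=0$ and $V=0$. Then $\Pi_su_\infty$ is
independent of $t$. This is impossible, because it is positive while
$u_\infty(0)=0$. So $P_\alpha[u_\infty]>0$.

\emph{Step c) Increasing $\alpha$.} Let $\alpha_*$ be the supremum of those
$\alpha\in[0,\frac12)$ for which $P_\alpha\ge0$ near the origin, with
$\alpha_*=0$ if there are none. Suppose that $\alpha_*<\frac12$. We have
$P_{\alpha_*}[u_r]\ge-o(1)$ on bounded sets, by Step a) if $\alpha_*=0$ and by
\eqref{eq:CS} otherwise. By Step b), $P_{\alpha_*}[u_\infty]\ge2\eta$ on
$\overline B_2\times\{t_0\}$ for some $\eta>0$, where $t_0=t_0(d,s,2)$.

Take $\alpha$ slightly larger than $\alpha_*$, and $j$ large. By \eqref{eq:CS},
$P_\alpha[u_{r_j}]$ is at least $-\eta$ in $\Cy$ and at least $\eta$ on
$\overline B_2\times\{t_0\}$. The same holds for the larger function
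$P_\alpha[u_{r_j}+\epsilon]$. This function satisfies (A) on the rescaled set
$\Sigma$ by \eqref{eq:bc1}, and (B) elsewhere by \eqref{eq:bc2}. By
Proposition~\ref{prop:id}(i) and Lemma~\ref{lem:bar}, it is nonnegative in
$B_1\times(0,t_0)$. Letting $\epsilon\to0$ contradicts the definition of
$\alpha_*$. So $\alpha_*=\frac12$, and Step b) gives the second assertion.
\end{proof}

\subsection{The inhomogeneous inequality}
We first check that the operator of Proposition~\ref{prop:id}(ii) is admissible
in Lemma~\ref{lem:bar}. We claim that near the origin
\begin{equation}\label{eq:adm}
 Y_t\ge0,\qquad|\nabla Y|^2\le C\,YY_t.
\end{equation}
Letting $t\to0$ in $P_{1/4}\ge0$ gives $\Delta u\ge c_1|\nabla u|^2/u$ in
$\{u>0\}$ near $0$, with $c_1=\sigma/(2s)$. Both sides vanish a.e.\ on $\{u=0\}$.
Given $R\ge4$, we therefore have $\Delta u_r\ge c_1e_r$ in $B_R$ for small $r$.
By Lemma~\ref{lem:resc}, in $\Cy$,
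\[
 \Pi_s\Delta u_r\ge c_1\Pi_se_r-Ct^sR^{-2},\qquad\Pi_se_r\ge ct^s.
\]
For large $R$ this gives $\Pi_s\Delta u_r\ge\frac{c_1}2\Pi_se_r$. The kernel of
$\Pi_\kappa$ is bounded by a multiple of that of $\Pi_s$, so
\[
 |\Pi_\kappa\nabla u_r|^2\le\Pi_\kappa u_r\;\Pi_\kappa e_r
 \le C\,\Pi_\kappa u_r\;\Pi_s\Delta u_r\qquad\text{in }\Cy.
\]
Since \eqref{eq:adm} is invariant under rescaling, the claim follows. It says
that $q\ge0$ and $|\vv|^2\le Mq$ for some $M$. From now on $t_0=t_0(d,s,M)$ and
\[
 P=P_{s/(2\kappa)},\qquad\Psi=P\,Y^{-\sigma/\kappa}.
\]
By Proposition~\ref{prop:id}(ii), $P-\tau Y^{\sigma/\kappa}$ is a supersolution
for every constant $\tau$. Near the origin it satisfies (A) where $u=0$, because
$P\ge0$ and $Y\to0$. It satisfies (B) where $u>0$.

\begin{prop}\label{prop:low}
There is $c>0$ such that $\Psi\ge c$ near the origin. Consequently \eqref{eq:key}
holds near $0$, and
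\begin{equation}\label{eq:nondeg}
 \sup_{B_r(z)}u\ge c\,r^\kappa
\end{equation}
for all $z\in\partial\Sigma$ near $0$ and all small $r$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:hom}, there is $\eta>0$ such that, for large $j$,
$P[u_{r_j}]\ge0$ in $\Cy$ and $P[u_{r_j}]\ge2\eta$ on
$\overline B_2\times\{t_0\}$. Fix such a $j$, and choose $\tau>0$ so small that
$\tau Y^{\sigma/\kappa}\le\eta$ in $\Cy$ for this rescaling.
Lemma~\ref{lem:bar}, applied to $P-\tau Y^{\sigma/\kappa}$, gives the first
assertion.

At $t=0$, where $u>0$, we have $Y=su$ and
\[
 P=\frac{\Delta u}{2\sigma}-\frac{|\nabla u|^2}{2\kappa u}
 =\frac\kappa{4\sigma}\,u^{\sigma/\kappa}\Delta\big(u^{2/\kappa}\big).
\]
This proves \eqref{eq:key}. We finish as in \cite{Caf}. If $u(z)>0$, the function
$u^{2/\kappa}-c|x-z|^2/(2d)$ is subharmonic in $B_r(z)\cap\{u>0\}$. It is
positive at $z$ and nonpositive where $u=0$. So it is positive somewhere on
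$\partial B_r(z)$, which gives \eqref{eq:nondeg} for such $z$. Every
$z\in\partial\Sigma$ near $0$ is a limit of such points, since $\mu\ge\lambda$ in
the interior of $\{u=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $x\in D$ be near $0$, let $z\in\partial D$ be a nearest point to $x$, and let
$r=|x-z|$. Since $u$ is subharmonic near $0$, \eqref{eq:nondeg} gives
$\int_{B_{2r}(z)}u\ge cr^{d+\kappa}$. By \eqref{eq:ker} and $f<0$,
\[
 \gamma\rho(x)\ge c_s\int_{B_{2r}(z)}\frac{u(y)}{|x-y|^{d+2s}}\,dy
 \ge cr^{\kappa-2s}=cr^{1-s}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of the boundary}\label{sec:reg}

\subsection{The case of equality}
The right hand side of \eqref{eq:id2} plays the role of the dissipation in a
monotonicity formula.

\begin{prop}\label{prop:blow}
Assume \eqref{eq:stand} and $u\le C|x|^\kappa$. Then, along a sequence $r\to0$,
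the functions $\hat u_r(x)=r^{-\kappa}u(rx)$ converge locally uniformly to
$(e\cdot x)_+^\kappa$ for some vector $e\ne0$.
\end{prop}

\begin{proof}
We have $\hat u_r\le C|x|^\kappa$ and $\kappa<2s$. By Lemma~\ref{lem:basic}, a
sequence of these functions converges in $C^1_{loc}$ to some $\hat u$, and the
extensions converge as well. By \eqref{eq:nondeg},
$\sup_{B_R}\hat u\ge cR^\kappa$ for all $R$.

This rescaling leaves $\Psi$ invariant: $\Psi[\hat u_r](x,t)=\Psi(rx,r^2t)$. Let
$\tau_*$ be the lower limit of $\Psi$ at the origin. Then $\Psi[\hat u]\ge\tau_*$,
so $\tau_*$ is finite. By the strong maximum principle for
$P-\tau_*Y^{\sigma/\kappa}$, either $\Psi[\hat u]>\tau_*$ everywhere or
$\Psi[\hat u]\equiv\tau_*$.

In the first case, $P-\tau_*Y^{\sigma/\kappa}\ge2\eta>0$ on
$\overline B_2\times\{t_0\}$ for $\hat u$. Take $\tau$ slightly larger than
$\tau_*$, and a small $r$ in the sequence. For $\hat u_r$, the function
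\[
 P-\tau Y^{\sigma/\kappa}=(\Psi-\tau)Y^{\sigma/\kappa}
\]
is then at least $\eta$ on $\overline B_2\times\{t_0\}$. It is at least $-\eta$
in $\Cy$, because there $\Psi\ge\tau_*-o(1)$ and $Y\le C$. Lemma~\ref{lem:bar}
gives $\Psi\ge\tau$ near the origin, a contradiction.

So $\Psi[\hat u]$ is constant, and the right hand side of \eqref{eq:id2} vanishes
for $\hat u$. Its first two terms show that $Y^{1/\kappa}\xi$ is a constant
vector. Letting $t\to0$, we get $\nabla\hat u=\kappa\,\hat u^{s/\kappa}e$ for a
fixed vector $e$. Hence $\hat u$ is a nondecreasing function of $e\cdot x$, and
$\nabla(\hat u^{1/\kappa})=e$ where $\hat u>0$. Since $\hat u(0)=0$ and $\hat u$
does not vanish near $0$, we conclude that $\hat u=(e\cdot x)_+^\kappa$ with
$e\ne0$.
\end{proof}

\subsection{Improvement of flatness}
It remains to show that closeness to a half-space solution implies regularity. We
linearize in the energy space, as in \cite{And,Ale}. For an affine function
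$\ell$, Appendix~\ref{sec:half} gives
\begin{equation}\label{eq:model}
 \Ls\ell_+^\kappa=\mu_\ell:=\frac{\Gamma(s+2)}{\Gamma(2-s)}\,
 |\nabla\ell|^{2s}\,|\ell|^{1-s}\,\mathbf 1_{\{\ell<0\}}.
\end{equation}
Write $A_R(w)=(R^{-d}\int_{B_R}w^2)^{1/2}$. The next lemma is also proved there.

\begin{lem}\label{lem:liou}
Let $w\in H^s_{loc}(\R^d)$ satisfy $A_R(w)\le CR^\omega$ for $R\ge1$, where
$\omega<2s$. If $w=0$ in $\{x_d<0\}$ and $\Ls w=0$ in $\{x_d>0\}$, then $w$ is
$(x_d)_+^s$ times an affine function.
\end{lem}

Fix $\beta\in(0,\sigma/2)$, and put $\omega=\kappa+2\beta<2s$ and
$\|w\|_*=\sup_{R\ge1}R^{-\omega}A_R(w)$.

\begin{prop}\label{prop:flat}
There is $\epsilon_1>0$ with the following property. If $u$ is a solution in
$B_{1/\epsilon_1}$ with $-\epsilon_1\le f\le0$ and
$\|u-(x_d)_+^\kappa\|_*\le\epsilon_1$, then all points of
$\partial\Sigma\cap B_{1/4}$ are regular for $\mu$.
\end{prop}

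\begin{proof}
\emph{Step a) One improvement.} Fix $\theta>0$ with $2\theta^\beta\le1$. We claim
that the following holds for some $\epsilon_2>0$ and $C_0$. Let
$0<\epsilon\le\epsilon_2$, and let $u$ be a solution in $B_{1/\epsilon_2}$ with
$-\epsilon_2\epsilon\le f\le0$ and $0\in\partial\Sigma$. Suppose that
\[
 \|u-\ell_+^\kappa\|_*\le\epsilon,\qquad|\ell(0)|\le1,\qquad
 \tfrac12\le|\nabla\ell|\le2.
\]
Then there is an affine $\ell'$ with $|\ell'-\ell|\le C_0\epsilon$ in $B_1$ such
that
\begin{equation}\label{eq:impr}
 |\ell'(0)|\le\theta,\qquad
 A_R\big(u-(\ell')_+^\kappa\big)\le2\epsilon R^\omega\quad\text{for }R\ge\theta.
\end{equation}

If not, take counterexamples $u_j,\ell_j,\epsilon_j$ for a sequence of values of
$\epsilon_2$ tending to zero, with $\ell_j\to\ell$. By Lemma~\ref{lem:basic},
$u_j\to\ell_+^\kappa$ locally uniformly. Since $u_j(0)=0$, we have
$\ell(0)\le0$. Passing to the limit in \eqref{eq:fill} excludes $\ell(0)<0$. So
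$\ell(0)=0$.

Let $w_j=(u_j-(\ell_j)_+^\kappa)/\epsilon_j$. Each of the two solutions vanishes
on the support of its own measure. Therefore, for every cutoff $\eta$ and large
$j$,
\[
 \langle\Ls w_j,\eta^2w_j\rangle
 +\frac1{\epsilon_j^2}\int\eta^2\big(u_j\,d\mu_{\ell_j}+(\ell_j)_+^\kappa\,d\mu_j\big)
 =\int\frac{f_j}{\epsilon_j}\,\eta^2w_j.
\]
By Lemma~\ref{lem:cac}, $w_j$ is bounded in $H^s_{loc}$. A subsequence converges
in $L^2_{loc}$ and in $\|\cdot\|_\circ$ to some $w$ with $\|w\|_*\le1$. The same
lemma shows that $\int u_j=O(\epsilon_j^2)$ on compact subsets of $\{\ell<0\}$,
and that $\mu_j$ has mass $O(\epsilon_j^2)$ on compact subsets of $\{\ell>0\}$.
Hence $w=0$ in $\{\ell<0\}$ and $\Ls w=0$ in $\{\ell>0\}$.

By Lemma~\ref{lem:liou}, $w=\kappa\ell_+^s\tilde\ell$ with $\tilde\ell$ affine.
Since $\|w\|_*\le1$, we have $|\tilde\ell|\le C_0$ in $B_1$ for a constant
$C_0(d,s)$. Put $\ell_j'=\ell_j+\epsilon_j\tilde\ell$. The quotients
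$((\ell_j')_+^\kappa-(\ell_j)_+^\kappa)/\epsilon_j$ converge locally uniformly to
$w$, and are bounded by $C(1+|x|)^\kappa$. The bound gives \eqref{eq:impr} for
$R\ge R_0$, with $R_0$ independent of $j$. The convergence gives it for
$\theta\le R\le R_0$ and large $j$. Also $\ell_j'(0)\to0$. This contradiction
proves the claim.

\emph{Step b) Iteration.} By \eqref{eq:impr}, the functions
$\theta^{-\kappa}u(\theta x)$ and $\theta^{-1}\ell'(\theta x)$ satisfy the
hypotheses of the claim with $\theta^\beta\epsilon$ in place of $\epsilon$.
Indeed $f$ is multiplied by $\theta^\sigma\le\theta^\beta$, and the successive
changes of $\nabla\ell$ have sum $O(\epsilon)$. Fix a small $\epsilon$, and then
a much smaller $\epsilon_1$. We can iterate at every
$z\in\partial\Sigma\cap B_{1/2}$. This produces $\ell_z(x)=e(z)\cdot(x-z)$, with
$e(z)$ within $C\epsilon$ of the last coordinate vector, such that
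\begin{equation}\label{eq:exp}
 A_R\big((u-(\ell_z)_+^\kappa)(z+\cdot)\big)\le C\epsilon R^{\kappa+\beta},
 \qquad0<R\le4.
\end{equation}
Comparing the expansions at $z$ and $z'$ on $B_{2|z-z'|}(z)$ gives
\[
 |e(z)-e(z')|\le C\epsilon|z-z'|^\beta,\qquad
 |e(z)\cdot(z'-z)|\le C\epsilon|z-z'|^{1+\beta}.
\]
For $|x'|<\frac13$, the point $(x',\frac14)$ is outside $\Sigma$, because $u$ is
uniformly close to $(x_d)_+^\kappa$ in $B_2$. The point $(x',-\frac14)$ is
interior to $\Sigma$ by Lemma~\ref{lem:fill}. So the segment between them meets
$\partial\Sigma$, and the last inequality shows that it does so exactly once.
Thus $\Sigma$ is there the subgraph of a $C^{1,\beta}$ function, with outer
normal along $e(z)$.

\emph{Step c) The density.} Let $x$ be an interior point of $\Sigma$ close to
this graph, let $z$ be a nearest boundary point, and let $r=|x-z|$. Both $u$ and
$(\ell_z)_+^\kappa$ vanish in $B_r(x)$. By \eqref{eq:ker}, \eqref{eq:model} and
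\eqref{eq:exp},
\[
 \mu(x)=\frac{\Gamma(s+2)}{\Gamma(2-s)}\,|e(z)|^\kappa\,r^{1-s}+O(r^{1-s+\beta}).
\]
This is \eqref{eq:law}. Testing the equation with a cutoff at scale $R$ gives
$\mu(B_R(z))\le CR^{d+1-s}=o(R^{d-1})$. Hence the graph carries no mass.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
The lower bound in (c) is \eqref{eq:nondeg}. If $u\le C|x|^\kappa$, then the
convergence in Proposition~\ref{prop:blow} holds in $\|\cdot\|_*$, since
$\kappa<\omega$. The term $f$ for $\hat u_r$ is $r^\sigma f(rx)$, which is
negative and tends to zero. After a rotation and a multiplication by a constant,
Proposition~\ref{prop:flat} shows that $0$ is regular. This proves (c).

For (b), assume \eqref{eq:stand}, and let $0\in\partial B$ for a ball
$B\subset D$, which we may take small. The function $\Delta u$ is bounded and
vanishes in $B$. In $B_{r_0}$ it satisfies
\[
 (-\Delta)^\sigma\Delta u=-\mu-f\le C.
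\]
By \cite[Lemma 2.6]{RS}, there is a bounded continuous
$\varphi\in H^\sigma_{loc}$ with $0\le\varphi\le C(|x|-1)_+^\sigma$, such that
$(-\Delta)^\sigma\varphi\ge1$ in $B_4\setminus\overline B_1$ and $\varphi\ge1$
outside $B_4$. Each mollification of $\Delta u$ is a smooth subsolution that
vanishes on a slightly smaller ball concentric with $B$. Compare it with a large
multiple of $\varphi$, rescaled to that ball. In the limit,
\[
 \Delta u\le C\dist(x,B)^\sigma\le C|x|^\sigma.
\]
Since $u(0)=0$, the average of $u$ over $B_r$ is at most
$Cr^{2+\sigma}=Cr^\kappa$. As $u$ is nonnegative and subharmonic near $0$, this
gives $u\le C|x|^\kappa$. By (c), the point is regular.

Finally, let $x_0\in\Gamma$ and take $x\in D$ close to $x_0$. A nearest point $z$
of $\partial D$ to $x$ satisfies $|z-x_0|\le2|x-x_0|$, so it belongs to $\Gamma$.
It lies on the boundary of a ball contained in $D$, and is therefore regular.
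Thus regular points are dense in $\Gamma$. They form an open set by definition.
\qed

\begin{rem}
A nondegenerate point at which $\Sigma$ is the subgraph of a function
differentiable at that point is also regular. Indeed, after a rotation,
Lemma~\ref{lem:liou} applies to $u_\infty$. Since $\Delta u_\infty$ is locally
bounded, $u_\infty$ is a positive multiple of $(x_d)_+^\kappa$. Now use
Proposition~\ref{prop:flat}, with $\beta$ chosen so that $\omega>2s-\delta$. So
where the boundary is Lipschitz, \eqref{eq:law} holds near almost every
nondegenerate point with respect to surface measure.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and open problems}\label{sec:end}

The exponent $1-(b+d)/2$ of the explicit solutions in \cite{CH} is thus
determined by the repulsion alone. Away from degenerate points it is always a
lower bound for the rate of blow-up, and it is the exact rate on an open dense
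part of the boundary. For a radial equilibrium, every edge of a ball or annulus
in the support has an interior tangent ball. So \eqref{eq:law} holds at all such
edges that are nondegenerate.

Three questions remain. The first is the size of the closed nowhere dense set of
irregular points in $\Gamma$. By (c), $u/|x-x_0|^{s+1}$ is unbounded at each of
them. For $b<3-d$ we conjecture that the support has zero density at these
points, as in Caffarelli's theorem. The second is whether degenerate points are
absent for a generic potential; we have excluded them only under the sign
condition in (d). The third concerns the dynamics. Our result rules out $L^p$
bounds uniform in time for $p\ge2/(b+d-2)$, for solutions converging to an
equilibrium with $\Gamma\ne\emptyset$. It gives no bound below that exponent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{The Caccioppoli inequality}\label{sec:cac}

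We prove Lemma~\ref{lem:cac}. Let $J=\|w\|_{L^2(B_2)}+\|w\|_\circ+\Lambda$, let
$1\le r<r'\le\frac32$, and put $h=(r'-r)/3$. Choose a cutoff $\eta$ between the
radii $r$ and $r+h$, and a cutoff $\zeta$ between $r+2h$ and $r'$. By
\eqref{eq:ker},
\[
 |\langle\Ls((1-\zeta)w),\eta^2w\rangle|\le Ch^{-C}J^2.
\]
For $\varphi=\zeta w$ we have
\[
 \langle\Ls\varphi,\eta^2\varphi\rangle
 =\|(-\Delta)^{s/2}(\eta w)\|_{L^2}^2
 +\tfrac12\big\langle[\eta,[\eta,\Ls]]\varphi,\varphi\big\rangle.
\]
In Fourier variables, the double commutator is an integral of
$\hat\eta(k_1)\hat\eta(k_2)$ against
\[
 |k+k_1+k_2|^{2s}-|k+k_1|^{2s}-|k+k_2|^{2s}+|k|^{2s}.
\]
This second difference is bounded by $C|k_1||k_2|(|k|+|k_1|+|k_2|)^{2\sigma}$.
So the commutator term is at most $Ch^{-C}\|\varphi\|_{H^\sigma}^2$ in absolute
value. Interpolating $H^\sigma$ between $L^2$ and $H^s$, and using Young's
inequality, we obtain
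\[
 \|w\|_{H^s(B_r)}^2+\nu(B_r)\le\tfrac12\|w\|_{H^s(B_{r'})}^2+C(r'-r)^{-C}J^2.
\]
The usual iteration over radii \cite[Chapter V, Lemma 3.1]{Gia} removes the first
term on the right. \qed

\section{Solutions in a half-space}\label{sec:half}

In one variable, the Fourier transform of $x_\pm^{a-1}/\Gamma(a)$ is
$(\pm ik)^{-a}$, and $|k|^{2s}=(ik)^s(-ik)^s$ for $k\ne0$. So $\Ls x_+^{s+1}$ has
transform $\Gamma(s+2)(-ik)^{s-2}$ away from zero. By homogeneity there is no
term supported at zero. This gives \eqref{eq:model}.

We now prove Lemma~\ref{lem:liou}, first for a function of one variable. The
distributions $w$ and $F=\Ls w$ are tempered, with supports in $[0,\infty)$ and
$(-\infty,0]$. Hence $(ik)^s\hat w$ is analytic in the lower half-plane, and
$(-ik)^{-s}\hat F$ is analytic in the upper half-plane. Their boundary values
agree on $\R\setminus\{0\}$, so together they define an analytic function $G$ on
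$\mathbb C\setminus\{0\}$. It satisfies
$|G(k)|\le C(|k|+|k|^{-1})^n|\operatorname{Im}k|^{-n}$ for some $n$. The mean
value inequality for $\log|G|$, on discs of radius $|k|/2$, then gives power
bounds at zero and at infinity. So $G$ is a Laurent polynomial, and $w$ is a
finite combination of the distributions $x_+^{s+j}$, $j\in\mathbb Z$. The
condition $w\in H^s_{loc}$ excludes $j<0$. The growth condition excludes $j\ge2$,
as $2s<s+2$. Thus $w$ is a combination of $x_+^s$ and $x_+^{s+1}$.

In general, $\eta^2w$ is a limit in $H^s$ of smooth functions compactly supported
in $\{x_d>0\}$. So $\langle\Ls w,\eta^2w\rangle=0$, and Lemma~\ref{lem:cac} gives
$A_R(\nabla w)\le CR^{\omega-1}$ for $R\ge1$. A difference $w(\cdot+h)-w$ with
$h_d=0$ therefore satisfies the hypotheses with $\omega-1$ in place of $\omega$.
Since $\omega<4$, all fourth differences vanish, and $w$ is a polynomial in
$x'=(x_1,\dots,x_{d-1})$, say of degree $n$.

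Its differences of order $n$ depend on $x_d$ alone and have growth $\omega-n$. As
$\omega-2<s$, the one-dimensional result gives $n\le1$. As $\omega-1<s+1$, it
also shows that the coefficient of each $x_i$, $i<d$, is a multiple of
$(x_d)_+^s$. The function $x_i(x_d)_+^s$ is itself a solution, as one sees by
differentiating \eqref{eq:model} with respect to $\ell$. Subtracting these terms
leaves a solution of one variable. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
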